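\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFm}{\mathsf{ZFC}^-}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\title{Minimal collapses of successor cardinals:\\
existence, definability, and an obstruction in $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

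\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be regular and uncountable. Can $\lambda^+$ be collapsed,
without adding sequences of length less than $\lambda$, so that every
collapsing function generates the whole extension? We prove that this is
independent of $\ZFC+\GCH$. Over a Cohen extension of $L$ there is such a
collapse; it preserves all other cardinals and is generated by a $\Pi_1$
singleton. Over $L$ itself there is none, because every collapse of this kind
absorbs the L\'evy collapse. We also construct a minimal Namba extension of
$L$ generated by a lightface $\Pi_1$ singleton. It follows that $\omega_1$ and
$\omega_2$ are the only successor cardinals $\lambda^+$ of $L$ that can be
collapsed minimally without new bounded subsets of $\lambda$.
\end{abstract}

\tableofcontents

\section{Introduction}

A collapsing function usually carries more information than the collapse
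requires. For instance, the even and odd parts of a L\'evy generic function
are both collapsing functions, and neither constructs the other.
Let $V\subseteq W$ be transitive models of $\ZFC$ with the same ordinals, let
$\lambda$ be a cardinal in both, and let $\kappa=(\lambda^+)^V$. We call $W$ a
\emph{minimal collapse} of $\kappa$ over $V$ if $\kappa$ is not a cardinal in
$W$, but is a cardinal in every model $N$ of $\ZFC$ with
$V\subseteq N\subsetneq W$.

The first minimal collapse of $\omega_1$ is due to Prikry; see \cite{CKM}.
Abraham \cite{Ab} obtained one over $L$ which is generated by a $\Pi^1_2$
singleton, that is, by a singleton $\Pi_1$ definable over $H_{\omega_1}$.
Kanovei and Lyubetsky \cite{KL} moved the singleton to any prescribed
projective level. They closed their paper by asking what can be done for larger
cardinals, and in particular whether a Namba sequence can be definable in a
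similar way.

Namba forcing \cite{Na,Bu} does give a minimal collapse of $\omega_2$
\cite{BC,Le}. But it makes $\omega_2$ countably cofinal, and by a theorem of
Shelah it must then collapse $\omega_3$ too. Bukovsk\'y and
Copl\'akov\'a-Hartov\'a \cite{BC} asked for a minimal collapse of $\omega_2$
which preserves $\omega_3$. If new reals are allowed, then Sacks forcing is an
example when $\mathfrak b=\aleph_1$ and $2^{\aleph_0}=\aleph_2$, by \cite{Si}.
The counterpart of Prikry's extension at $\lambda^+$, however, is a collapse
that adds no sequences of length less than $\lambda$. Levine \cite{Le}
constructed such collapses from a measurable cardinal, using trees of
uncountable height whose splitting sets are positive for a Laver ideal. He
asked whether the measurable cardinal is needed, and explained why tree
forcings seem to require it.

Our main theorem provides these collapses at every regular uncountable
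$\lambda$, without large cardinals, and with a generator as simply definable
as Abraham's.

\begin{theorem}\label{main}
Let $\lambda$ be a regular uncountable cardinal of $L$, let
$\kappa=(\lambda^+)^L$ and $\theta=(\kappa^+)^L$. There are an extension $V$ of
$L$ by $\theta$ Cohen subsets of $\kappa$, and a generic extension $W$ of $V$,
such that:
\begin{enumerate}
\item[\rm(i)] $W$ has no new sequences of ordinals of length less than
$\lambda$, and $\kappa$ is the only cardinal of $V$ collapsed in $W$;
\item[\rm(ii)] $V[y]=W$ for every increasing cofinal $y:\lambda\to\kappa$ in
$W$, so $W$ is a minimal collapse of $\kappa$ over $V$;
\item[\rm(iii)] $W=V[a]$ for a set $a\subseteq\lambda$ such that, in $W$, the
singleton $\{a\}$ is $\Pi_1$ over $H_{\lambda^+}$ with $\lambda$ as the only
parameter.
\end{enumerate}
\end{theorem}

The model $V$ satisfies $\GCH$ and has the same cofinalities as $L$. Items (i)
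and (ii) can also be had for all $\lambda$ over a single model of $\GCH$
(Corollary~\ref{class}). In Abraham's theorem the ground model is $L$ itself.
The next result shows that this is impossible here.

\begin{theorem}\label{absorb}
Suppose that $\lambda$ is regular and uncountable, that every bounded subset
of $\lambda$ is constructible, and that $\kappa=(\lambda^+)^L$ has cofinality
$\lambda$. Then there is an $L$-generic filter on the L\'evy collapse
$\Col(\lambda,\kappa)$. In particular, the universe is not a minimal collapse
of $\kappa$ over $L$.
\end{theorem}

By the covering lemma, the only way around this obstruction for an uncountable
$\lambda$ is to make $\omega_2^L$ countably cofinal. This is the case singled
out in \cite{KL}, and Abraham's theorem does extend to it.

\begin{theorem}\label{namba}
There is a generic extension $L[a]$ of $L$ by an increasing cofinal map
$a:\omega\to\omega_2^L$ such that:
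\begin{enumerate}
\item[\rm(i)] every real of $L[a]$ is constructible, and
$\omega_2^{L[a]}=\omega_4^L$;
\item[\rm(ii)] $L[a]$ is a minimal collapse of $\omega_2^L$ over $L$;
\item[\rm(iii)] in $L[a]$, the singleton $\{a\}$ is $\Pi_1$ over
$H_{\omega_2}$ without parameters.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classify}
Let $\lambda$ be an infinite cardinal of $L$. There is a generic extension of
$L$ which is a minimal collapse of $(\lambda^+)^L$ and has no new bounded
subsets of $\lambda$ if and only if $\lambda\le\omega_1^L$.
\end{corollary}

The question in \cite{KL} also concerns higher levels of definability. For
forcing by trees on $\omega_2$, the setting in which it is asked, we show that
this part has a negative answer from the fourth L\'evy level on
(Proposition~\ref{levels}). We do not settle it for larger forcings.

\section{Structure of the proof}

Theorem~\ref{main} is proved in Sections \ref{s-var}--\ref{s-model}. Instead of
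designing a minimal forcing over a given ground model, we start from a collapse
and then enlarge the ground model under it. We add a table $H$ which translates
every collapsing function into a code for the given collapse. The table is
chosen to be Cohen generic over the original model, so it collapses nothing by
itself. Translation by a generic functional is the idea of Kumabe--Slaman
forcing \cite{SS}. The genericity of $H$ is an iterated form of Woodin's
surgery argument; see \cite{Cu}. Definability is arranged separately, in
Section~\ref{s-tree}, by choosing the initial collapse to be the only cofinal
branch of a constructible tree.

Theorem~\ref{absorb} is proved in Sections \ref{s-thin}--\ref{s-abs}. We find a
sparse set of ordinals meeting every constructible club, by the descent method
of Shelah's club guessing theorem \cite{Sh94}. Jensen's square sequence then
lets us guess constructible sets at these ordinals, and the guesses produce a
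generic filter.

Theorem~\ref{namba} is proved in Sections \ref{s-namba}--\ref{s-single} with a
Laver-style Namba forcing; see \cite[Chapter XI]{Sh98} for forcings of this
type. Different nodes split into disjoint stationary sets. The use of disjoint
normal measures or ideals to obtain minimality is due to Koepke, R\"asch and
Schlicht \cite{KRS}; see also \cite{GG}. Here it also makes the generic
sequence unique.

\medskip
\emph{Notation.} Until the end of Section~\ref{s-abs}, $\lambda$ is regular and
uncountable, and $\kappa=\lambda^+$ and $\theta=\kappa^+$ are computed in the
ground model. Let $\bT$ be the set of strictly increasing sequences of
ordinals below $\kappa$ of length less than $\lambda$. A \emph{cofinal map} is
a strictly increasing function $\lambda\to\kappa$ with unbounded range. An
extension is \emph{distributive} if it has no new sequences of ordinals of
length less than $\lambda$. A distributive extension which collapses $\kappa$
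contains a cofinal map. We write $q\le r$ when $q$ is the stronger condition,
and $\ZFm$ for $\ZFC$ without the power set axiom, with collection.

We use the intermediate model theorem and Easton's lemma as in
\cite[Chapter 15]{Je}. We also use \emph{Shelah's lemma}
\cite[Lemma VII.4.9]{Sh98}: if $\mu$ is regular in an inner model $N$ of $\ZFC$
and $(\mu^+)^N$ is a cardinal, then $\cf\mu=\cf|\mu|$.

\section{Cohen conditions and their variants}\label{s-var}

Let $M$ be a model of $\ZFC+\GCH$. In $M$, let $\bA$ be the set of partial
functions $h:\theta\times\bT\to2$ of size at most $\lambda$, ordered by
extension. Since $|\bT|=\kappa$, this is the forcing for adding $\theta$ Cohen
subsets of $\kappa$. The part of $h$ lying over $\{\beta\}\times\bT$ is its
\emph{column} $\beta$.

The next theorem says that every small distributive collapse becomes minimal
over a suitable Cohen extension.

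\begin{theorem}[the proof ends in Section~\ref{s-surg}]\label{makemin}
Let $M[g]$ be a distributive extension of $M$ by a forcing of size at most
$\kappa$, in which $\kappa$ is collapsed. In $M[g]$ there is a
${<}\lambda$-closed, $\theta$-c.c.\ forcing which adds a function
$H:\theta\times\bT\to2$ such that:
\begin{enumerate}
\item[\rm(a)] $H$ is $\bA$-generic over $M$;
\item[\rm(b)] $g\in M[H][y]$ for every cofinal map $y$ in the extension.
\end{enumerate}
\end{theorem}

A \emph{variant} of $h\in\bA$ is a condition with the same domain which differs
from $h$ at fewer than $\lambda$ points. Since $\lambda^{<\lambda}=\lambda$, a
condition has at most $\lambda$ variants.

\begin{lemma}[in $M$]\label{variants}
If $D\subseteq\bA$ is open dense, then every $h_0\in\bA$ has an extension all of
whose variants belong to $D$.
\end{lemma}

\begin{proof}
We build a continuous increasing chain $\langle h_\xi:\xi\le\lambda\rangle$.
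Given $h_\xi$, go through its variants one at a time, extending each into $D$
and keeping all the additions made so far. After at most $\lambda$ steps we
have a condition $e$, with domain disjoint from $\dom h_\xi$, such that
$h'\cup e\in D$ for every variant $h'$ of $h_\xi$. Put $h_{\xi+1}=h_\xi\cup e$.

As $\lambda$ is regular, any variant of $h_\lambda$ differs from $h_\lambda$
only inside $\dom h_\xi$ for some $\xi<\lambda$. It therefore extends one of
the conditions $h'\cup e$ considered at step $\xi$.
\end{proof}

\section{The coding iteration}\label{s-iter}

{\bf We argue in $M[g]$.} The sets $\bT$ and $\bA$ are still those of $M$. Here
$\lambda$ is regular, $|\kappa|=\lambda$, and $\theta=\lambda^+=2^\lambda$. We
may assume that $g\subseteq\kappa$. Fix $c:\lambda\to2$ which codes a
well-ordering of $\lambda$ of type $\kappa$ together with the copy of $g$ in it.
Every transitive model of $\ZFC$ containing $c$ contains $g$.

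For a pair $r=(h,F)$ with $h\in\bA$ and $F\subseteq\theta$, let
$r\res\beta=(h\res(\beta\times\bT),F\cap\beta)$. We write $h_r,F_r$ for the
components of $r$, and take unions of pairs componentwise. The \emph{support}
of $r$ consists of $F_r$ and the indices of the nonempty columns of $h_r$.

\begin{definition}\label{defR}
We define forcings $\bR_\alpha$, $\alpha\le\theta$, by recursion. For each
$\alpha<\theta$ we also choose an $\bR_\alpha$-name $\dot y_\alpha$ for a
cofinal map, as specified after Lemma~\ref{basic}.

A condition in $\bR_\alpha$ is a pair $r=(h,F)$ with support contained in
$\alpha$, where $h\in\bA$ and $|F|<\lambda$, such that for every $\beta\in F$
we have $r\res\beta\in\bR_\beta$ and
\begin{equation}\label{promise}
r\res\beta\Vdash_{\bR_\beta}\ \forall i<\lambda\,
\bigl((\beta,\dot y_\beta\res i)\in\dom h\ \to\
h(\beta,\dot y_\beta\res i)=c(i)\bigr).
\end{equation}
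We put $q\le r$ if $h_q\supseteq h_r$ and $F_q\supseteq F_r$. Let
$\bR=\bR_\theta$.
\end{definition}

Thus putting $\beta$ into $F$ is a promise that column $\beta$ will spell out
$c$ along $y_\beta$. Restrictions of conditions are conditions, and
$\bR=\bigcup_{\alpha<\theta}\bR_\alpha$. By distributivity every condition is an
element of $M$. Hence $|\bR_\alpha|\le\lambda$ for $\alpha<\theta$.

\begin{lemma}\label{basic}
Whatever names $\dot y_\alpha$ are chosen:
\begin{enumerate}
\item[\rm(i)] if $r\in\bR$, $q\in\bR_\beta$ and $q\le r\res\beta$, then
$q\cup r\in\bR$; hence $\bR_\beta$ is a complete subforcing of $\bR$;
\item[\rm(ii)] the union of a decreasing sequence of fewer than $\lambda$
conditions in $\bR_\alpha$ belongs to $\bR_\alpha$;
\item[\rm(iii)] $\bR$ is $\theta$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we check, by induction on $\gamma$, that the restriction of the
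relevant union to $\gamma$ is a condition. So only \eqref{promise} has to be
verified.

(i) At an index below $\beta$ the union agrees with $q$, up to and including
that column. At an index $\gamma\in F_r\setminus\beta$ its column is that of
$r$, and its restriction to $\gamma$ is stronger than $r\res\gamma$.

(ii) The sequence belongs to $M$, so the union of its first components is in
$\bA$. Let $\gamma$ be in the union of the second components. Any given point
of column $\gamma$ occurs, together with the promise at $\gamma$, in one
condition of the sequence. The restriction of that condition to $\gamma$ forces
the corresponding instance of \eqref{promise}.

(iii) Consider a sequence of $\theta$ conditions. Since $g$ is generic for a
forcing of size less than $\theta$, some subsequence of length $\theta$ belongs
to $M$. In $M$ we have $\kappa^\lambda=\kappa$. So the $\Delta$-system lemma and
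counting give two conditions $r,r'$ in the subsequence which agree, in both
components, on the intersection of their supports. If $\gamma\in F_r$, then
column $\gamma$ of $r\cup r'$ is that of $r$, and $(r\cup r')\res\gamma$ is
stronger than $r\res\gamma$. The same holds for $r'$. Thus $r\cup r'\in\bR$.
\end{proof}

By (iii), every $\bR$-name for a cofinal map is equivalent to a nice
$\bR_\alpha$-name for some $\alpha<\theta$. There are at most $\theta$ of these
for each $\alpha$. We use the usual bookkeeping to choose the names in
Definition~\ref{defR} so that:
\begin{quote}
$(*)$ if $\bR$ forces that $\dot y$ is a cofinal map, then $\bR$ forces
$\dot y=\dot y_\beta$ for unboundedly many $\beta<\theta$.
\end{quote}

\section{Surgery}\label{s-surg}

We are still in $M[g]$. The next lemma is the central step. It says that the
promises can be kept at the cost of a small change in any given Cohen condition.

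\begin{lemma}\label{surgery}
Let $r\in\bR$, $h\in\bA$ and $h\supseteq h_r$. There is $q\le r$ such that $h_q$
extends a variant of $h$.
\end{lemma}

\begin{proof}
In $M$ the set $\dom h$ has size at most $\lambda$. Hence there is
$\gamma<\kappa$ such that $\ran t\subseteq\gamma$ whenever
$(\beta,t)\in\dom h$. Call $q$ \emph{good up to} $\beta$ if $q\in\bR_\beta$,
$q\le r\res\beta$, and $h_q$ extends a variant of $h\res(\beta\times\bT)$. The
empty condition is good up to $0$. There are three ways to continue.

\emph{An interval without promises.} Let $q$ be good up to $\beta$, and let
$F_r\cap[\beta,\beta')=\emptyset$. Add to $q$ the columns of $h$ with indices in
$[\beta,\beta')$. No promise concerns these columns, so the result is good up to
$\beta'$.

\emph{A promised column.} Let $q$ be good up to $\beta$, where $\beta\in F_r$.
Since $\dot y_\beta$ is forced to be a cofinal map, its longest initial segment
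with range contained in $\gamma$ has length less than $\lambda$. By
Lemma~\ref{basic}(ii), some $q'\le q$ in $\bR_\beta$ decides this segment, say
as $u$. Take column $\beta$ of $h$, and reset its value at $(\beta,u\res i)$ to
$c(i)$ for all $i\le\lh u$ for which this point is in $\dom h$. Call the
resulting column $e$.

Fewer than $\lambda$ values were reset, so $e\in\bA$. No value of $h_r$ has
changed, because $q'\le r\res\beta$ and $r$ satisfies \eqref{promise}. By the
choice of $\gamma$, the condition $q'$ forces that every initial segment of
$\dot y_\beta$ occurring in $e$ is an initial segment of $u$. Therefore
$(h_{q'}\cup e,\,F_{q'}\cup\{\beta\})$ is a condition, and it is good up to
$\beta+1$.

\emph{Limits.} Suppose that we have a decreasing sequence of fewer than
$\lambda$ conditions, good up to an increasing sequence of ordinals. By
Lemma~\ref{basic}(ii) and the regularity of $\lambda$, its union is good up to
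the supremum.

Now go through $F_r$ in increasing order, using these three steps. Since
$|F_r|<\lambda$, this takes fewer than $\lambda$ steps, and it ends with a
condition good up to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{makemin}]
Let $G\subseteq\bR$ be generic over $M[g]$, and put $H=\bigcup_{r\in G}h_r$.

Let $D\in M$ be an open dense subset of $\bA$, and let $r\in\bR$. By
Lemma~\ref{variants} there is $h\supseteq h_r$ with all variants in $D$. By
Lemma~\ref{surgery} there is $q\le r$ with $h_q\in D$. So some $q\in G$ has
$h_q\in D$. This proves (a), and shows that $H$ is total.

Let $y\in M[g][G]$ be a cofinal map. It has a name $\dot y$ which is forced to
be a cofinal map. Given $r\in\bR$, use $(*)$ to find $\beta$ above the support
of $r$ with $\Vdash\dot y=\dot y_\beta$. Column $\beta$ of $h_r$ is empty, so
$(h_r,F_r\cup\{\beta\})$ is a condition. By genericity, some condition in $G$
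contains such a $\beta$ in its second component. Then \eqref{promise} gives
\[
c(i)=H(\beta,y\res i)\qquad\text{for all }i<\lambda .
\]
Hence $c$, and with it $g$, belongs to $M[H][y]$. This is (b).
\end{proof}

\section{A tree with one cofinal branch}\label{s-tree}

{\bf We argue in $L$.} We need square with a built-in diamond, a principle
introduced by Gray.

\begin{fact}[\cite{ASS}; see also \cite{RS}]\label{gray}
There is a sequence $\langle B_\alpha,X_\alpha\rangle$, indexed by the limit
ordinals $\alpha<\kappa$, such that:
\begin{enumerate}
\item[\rm(a)] $B_\alpha$ is club in $\alpha$, $\otp B_\alpha\le\lambda$, and
$X_\alpha\subseteq\alpha$;
\item[\rm(b)] if $\beta<\alpha$ is a limit point of $B_\alpha$, then
$B_\beta=B_\alpha\cap\beta$ and $X_\beta=X_\alpha\cap\beta$;
\item[\rm(c)] for every $X\subseteq\kappa$ and every club $E\subseteq\kappa$
there is $\alpha$ such that $\otp B_\alpha=\lambda$, $X_\alpha=X\cap\alpha$, and
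all limit points of $B_\alpha$ below $\alpha$ lie in $E$.
\end{enumerate}
\end{fact}

Call such a sequence a \emph{Gray sequence}. Fix the $<_L$-least one, and the
$<_L$-least bijection $\#$ of $\lambda\times\bT\times\kappa\times\bT$ onto
$\kappa$.

Let $\beta<\kappa$ be a limit ordinal, and let
$\langle\beta_j:j<\mu\rangle$ enumerate the limit points of $B_\beta$ below
$\beta$. The \emph{run at} $\beta$ is the following attempted recursion. Put
$t_0=\emptyset$. Let $t_{j+1}$ be the unique $u$ with
$\#(j,t_j,\beta_j,u)\in X_\beta$. Take unions at limit stages. Suppose that
$\mu<\lambda$ is a limit ordinal, that the run reaches stage $\mu$, and that
$t_\mu$ is a member of $\bT$ whose range is cofinal in $\beta$. Then we put
$w_\beta=t_\mu$. Otherwise $w_\beta$ is undefined.

\begin{definition}
Let $T$ be the set of all $t\in\bT$ such that, for every nonzero limit
$\delta\le\lh t$, we have $t\res\delta=w_\beta$, where
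$\beta=\sup\ran(t\res\delta)$.
\end{definition}

The set $T$ is closed under initial segments, and under appending any ordinal
larger than those already present. We regard it as a forcing, ordered by
end-extension.

\begin{lemma}\label{tree}
\begin{enumerate}
\item[\rm(i)] Forcing with $T$ is distributive, and the generic branch is a
cofinal map.
\item[\rm(ii)] In any outer model in which $\lambda$ is regular, at most one
cofinal map is a branch of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\in T$, and let $D_j$, $j<\mu$, be open dense, where $\mu<\lambda$.
Choose $\sigma:\lambda\times\bT\times\kappa\to\bT$ with the following property.
If $t\in T$ is comparable with $p$, then $\sigma(j,t,\xi)$ is a member of $T$
which properly extends $t$ and $p$, has a value $\ge\xi$, and lies in $D_j$ if
$j<\mu$. Let $X$ be the image of the graph of $\sigma$ under $\#$.

Since $\lambda^{<\lambda}=\lambda$, there is a club $E$ of ordinals $\gamma$
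with this closure property: if $\xi<\gamma$, $\ran t\subseteq\xi$, $j<\lambda$
and $u=\sigma(j,t,\xi)$, then $\ran u\subseteq\gamma$ and
$\#(j,t,\xi,u)<\gamma$. Take $\alpha$ as in Fact~\ref{gray}(c). Let
$\langle\alpha_j:j<\lambda\rangle$ enumerate the limit points of $B_\alpha$
below $\alpha$. Put $t_0=\emptyset$ and $t_{j+1}=\sigma(j,t_j,\alpha_j)$, and
take unions at limit stages.

We show by induction that $t_j\in T$ and $\ran t_j\subseteq\alpha_j$. The
successor step follows from $\alpha_{j+1}\in E$. Let $j$ be a limit ordinal and
$\beta=\alpha_j$. The limit points of $B_\beta$ below $\beta$ are the
$\alpha_i$ with $i<j$. The set $X_\beta=X\cap\beta$ contains all the codes
$\#(i,t_i,\alpha_i,t_{i+1})$ with $i<j$. So the run at $\beta$ reproduces the
sequences $t_i$. Their union $t_j$ has range cofinal in $\beta$. Hence
$t_j=w_\beta$, and $t_j\in T$.

The condition $t_{\mu+1}$ extends $p$, belongs to every $D_j$, and has length at
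least $\mu$. This proves distributivity, and shows that the generic branch has
length $\lambda$. Its range is unbounded by density.

(ii) Let $x,y$ be two such branches. For club many limit $\delta<\lambda$, the
ranges of $x\res\delta$ and $y\res\delta$ have the same supremum $\beta$. For
these $\delta$ we have $x\res\delta=w_\beta=y\res\delta$.
\end{proof}

\section{The model}\label{s-model}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ be a $T$-generic branch over $L$. Since $|T|=\kappa$, Lemma~\ref{tree}
allows us to apply Theorem~\ref{makemin} to $M=L$ and $M[g]=L[x]$. We obtain $G$
and $H$. Put
\[
V=L[H],\qquad W=V[x]\subseteq L[x][G].
\]
Then $V$ is an extension of $L$ by $\theta$ Cohen subsets of $\kappa$. By the
intermediate model theorem, $W$ is a generic extension of $V$.

The model $L[x][G]$ is a distributive extension of $L$ and preserves all
cardinals from $\theta$ on. The map $x$ collapses $\kappa$ in $W$. This gives
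(i). If $y\in W$ is a cofinal map, then $x\in V[y]$ by
Theorem~\ref{makemin}(b). Any model between $V$ and $W$ which collapses $\kappa$
contains a cofinal map, so it equals $W$. This gives (ii).

For (iii) we argue in $W$, where $\lambda^+=\theta$. Let $\rho\in(\kappa,\theta)$
be least such that $L_\rho\models\ZFm$ and the least Gray sequence in the sense
of $L_\rho$ is the one fixed in Section~\ref{s-tree}. Such an ordinal exists by
reflection in $L_\theta$. Consider the following statement about a pair
$(y,N)$:
\begin{quote}
$N$ is a level of $L$ satisfying $\ZFm$; $y$ is an increasing
$\lambda$-sequence whose supremum $\kappa'$ is the successor cardinal of
$\lambda$ in $N$; $\kappa'$ is a cardinal in $L$; the least Gray sequence $s$ of
$N$ exists and is a Gray sequence in $L$; no smaller level above $\kappa'$
satisfies $\ZFm$ and has $s$ as its least Gray sequence; and $y$ is a branch of
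the tree defined from $s$ in $N$.
\end{quote}
The two clauses that mention all of $L$ are $\Pi_1$ over $H_\theta$. The others
are $\Delta_1$ in $y,N,\lambda$. A sequence which fails to be a Gray sequence in
$N$ also fails in $L$, so the statement implies that $s$ is the sequence we
fixed and that $N=L_\rho$. By Lemma~\ref{tree}(ii), its only solution is
$(x,L_\rho)$.

It remains to code this pair by a subset of $\lambda$. The $<_L$-least
surjections $\lambda\to x(i)+1$, $i<\lambda$, and the $<_L$-least bijection
$\kappa\to L_\rho$ combine into a canonical bijection $f:\lambda\to L_\rho$. Let
$a\subseteq\lambda$ code the pullbacks under $f$ of the membership relation and
of $\ran x$. The coding operation $(x,L_\rho)\mapsto a$ and the decoding
operation are $\Delta_1$ over $H_\theta$ in the parameter $\lambda$. A set equals
$a$ if and only if it codes a well-founded extensional structure, and the pair
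decoded from it satisfies the statement above and has that set as its canonical
code. This is a $\Pi_1$ condition. Finally, $V[a]=V[x]$.
\end{proof}

\begin{corollary}\label{class}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH$ together with the following
statement: for every regular uncountable $\lambda$, some forcing produces a
minimal collapse of $\lambda^+$, adds no sequences of ordinals of length less
than $\lambda$, and preserves all other cardinals.
\end{corollary}

\begin{proof}
First let $M$ be any model of $\GCH$, and apply Theorem~\ref{makemin} with $g$
generic for $\Col(\lambda,\kappa)$. The whole extension is $\theta$-c.c.\ over
$M$. So $M[H][g]$ is an extension of $M[H]$ by a $\theta$-c.c.\ forcing
$\mathbb S$. Passing below a condition, we may assume that $\mathbb S$ is
distributive, collapses $\kappa$, and forces every cofinal map to generate the
extension. Since $\bA$ is weakly homogeneous, such an $\mathbb S$ exists in
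every $\bA$-generic extension of $M$.

Now iterate over $L$ with Easton support, adding $\kappa^+$ Cohen subsets of
$\kappa$ whenever $\kappa$ is the successor of a regular uncountable cardinal.
This preserves cofinalities and $\GCH$. Just after stage $\kappa$ we have a
model $V_1$ containing a forcing $\mathbb S$ as above. The rest of the iteration
is ${<}\theta$-closed in $V_1$. Let $V_2$ be the final model, and let $K$ be
$\mathbb S$-generic over $V_2$. By Easton's lemma, $\mathbb S$ is still
$\theta$-c.c.\ in $V_2$, and every $\lambda$-sequence of ordinals in $V_2[K]$
belongs to $V_1[K]$. Hence $V_2[K]$ is distributive over $V_2$, and
$K\in V_1[y]$ for every cofinal map $y\in V_2[K]$.
\end{proof}

\section{Thin sets}\label{s-thin}

{\bf In Sections \ref{s-thin}--\ref{s-abs} we assume the hypotheses of
Theorem~\ref{absorb}}, with $\kappa=(\lambda^+)^L$ and $\theta=(\kappa^+)^L$.
Note that $|\kappa|=\lambda$. We view $\Col(\lambda,\kappa)$ as the set
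$\kappa^{<\lambda}$, ordered by end-extension.

Every member of $\kappa^{<\lambda}$ is bounded in $\kappa$. Using a
constructible injection of the bound into $\lambda$, we can code it by a bounded
subset of $\lambda$. So it is constructible. Thus $\Col(\lambda,\kappa)$ is the
same as in $L$, and it is ${<}\lambda$-closed.

If $\theta$ is not a cardinal, then this forcing has only $\lambda$
constructible dense subsets, and a generic filter exists by closure. So
{\bf we assume that $\theta$ is a cardinal}, that is, $\theta=\lambda^+$. Then
every $\omega$-sequence in $\theta$ is bounded, and hence constructible. In
particular, every $\omega$-sequence of constructible subsets of $\kappa$ is
constructible.

An \emph{$L$-club} is a constructible club subset of $\kappa$. By the last
remark, the intersection of countably many $L$-clubs is an $L$-club. A set
$Y\subseteq\kappa$ is \emph{thin} if $|Y\cap\gamma|<\lambda$ for all
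$\gamma<\kappa$.

\begin{lemma}\label{thin}
There is a thin set of ordinals of cofinality $\lambda$ which meets every
$L$-club.
\end{lemma}

\begin{proof}
Suppose not. Let $\langle\gamma_\delta:\delta<\lambda\rangle$ be increasing,
continuous and cofinal in $\kappa$, with $\gamma_0=0$. Put
$I_\delta=(\gamma_\delta,\gamma_{\delta+1}]$. A set is thin exactly when it meets
each $I_\delta$ in fewer than $\lambda$ points. We define thin sets
$Y_0\subseteq Y_1\subseteq\dots$, starting from
$Y_0=\{\gamma_\delta:\delta<\lambda\}$.

Given $Y_n$, choose an $L$-club $D_n$ which contains no point of $Y_n$ of
cofinality $\lambda$. To get $Y_{n+1}$, add the following points for each
$\delta$ and each $\xi\in Y_n\cap I_\delta$.
\begin{itemize}
\item If $\xi$ is a successor, add $\xi-1$.
\item If $\xi$ is a limit of cofinality less than $\lambda$, add a cofinal
subset of $(\gamma_\delta,\xi)$ of size less than $\lambda$.
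\item If $\cf\xi=\lambda$ and $D_n$ meets $(\gamma_\delta,\xi)$, add
$\max(D_n\cap\xi)$. The maximum exists because $\xi\notin D_n$.
\end{itemize}
Since $\lambda$ is regular and uncountable, $Y=\bigcup_nY_n$ is thin.

We claim that the $L$-club $D=\bigcap_nD_n$ is contained in $Y$. Otherwise take
$\gamma\in D\setminus Y$, say $\gamma\in I_\delta$, and let
$\xi=\min(Y\setminus\gamma)$. Then $\gamma<\xi\in I_\delta$, and $\xi\in Y_n$ for
some $n$. In each of the three cases $Y_{n+1}$ has a point in $[\gamma,\xi)$,
contrary to the choice of $\xi$.

But $D$ has order type $\kappa>\lambda$, so it is not thin. This contradicts
$D\subseteq Y$.
\end{proof}

Fix such a set $Z$, and discard its points up to $\lambda$. It has order type
$\lambda$. Since $|\kappa|=\lambda$, we can also fix sets $N_z\subseteq\kappa$,
$z\in Z$, of size less than $\lambda$, such that each $\xi<\kappa$ belongs to
$N_z$ for all large $z\in Z$.

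\section{Catching canonical functions}\label{s-catch}

For $\kappa\le\eta<\theta$, let $f_\eta$ be the $<_L$-least bijection of
$\kappa$ onto $\eta$. For $z<\kappa$ put $\eta^z=\otp f_\eta[z]$.

Let $p\in L_\theta$. We say that $z\in(\lambda,\kappa)$ \emph{reflects} $p$ if
there is a constructible $X\prec L_\theta$ with $p\in X$ and $X\cap\kappa=z$.
The ordinals that reflect $p$ include an $L$-club. Let
$\pi:X\to L_{\bar\theta}$ be the collapse of such an $X$. Then $\pi(\kappa)=z$,
and $\pi(\eta)=\eta^z$ for all $\eta\in X\cap[\kappa,\theta)$. Let $\nu(z)<\kappa$
be least such that $L_{\nu(z)}$ contains a surjection $\lambda\to z$. Since $z$
is a cardinal in $L_{\bar\theta}$, we have $\bar\theta<\nu(z)$.

\begin{definition}
A \emph{slalom} is a family $b=\langle b_z:z\in Z\rangle$ of subsets of $\kappa$
of size less than $\lambda$. It \emph{catches} $\eta\in[\kappa,\theta)$ if the set
$\{z\in Z:\eta^z\in b_z\}$ meets every $L$-club.
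\end{definition}

We shall find a slalom which catches unboundedly many $\eta$. The tool is
Jensen's global square sequence. In this section ``singular'' means singular in
$L$.

\begin{fact}[\cite{Jen}; see also \cite{FK}]\label{square}
In $L$ there is a sequence $\langle C_\nu\rangle$, indexed by the singular limit
ordinals, such that $C_\nu$ is club in $\nu$, $\otp C_\nu<\nu$, and every limit
point $\zeta<\nu$ of $C_\nu$ is singular and satisfies $C_\zeta=C_\nu\cap\zeta$.
The sequence is local: one formula defines $C_\nu$ in every level
$L_\gamma\models\ZFm$ in which $\nu$ is singular.
\end{fact}

Locality holds because $C_\nu$ is constructed uniformly from the first level at
which $\nu$ is singular. It implies that $\pi(C_\eta)=C_{\pi(\eta)}$ for $\pi$ as
above and singular limit $\eta\in X$.

Call $A\subseteq\kappa$ \emph{saturated} if $\xi+1\in A$ implies $\xi\in A$, and
if, for every singular limit $\nu\in A$ and every $\xi\in A\cap\nu$, the set $A$
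contains
\[
\min(C_\nu\setminus\xi),\qquad \otp(C_\nu\cap\xi),\qquad
\text{the $\xi$-th element of $C_\nu$, if there is one.}
\]
Every subset of $\kappa$ of size less than $\lambda$ has a saturated superset of
size less than $\lambda$. A \emph{gap} of $A$ is a limit ordinal $\zeta\notin A$
such that $A\cap\zeta$ is cofinal in $\zeta$ and $A$ has an element above $\zeta$.

\begin{lemma}\label{gap}
If $A$ is saturated and $\zeta>\lambda$ is a gap of $A$, then $\otp C_\zeta$ is
also a gap of $A$.
\end{lemma}

\begin{proof}
Let $\nu=\min(A\setminus\zeta)$, so $\nu>\zeta$. By saturation $\nu$ is a limit
ordinal. It is singular, since $\lambda<\nu<\kappa$. For $\xi\in A\cap\zeta$, the
ordinal $\min(C_\nu\setminus\xi)$ lies in $A\cap\nu=A\cap\zeta$. So $\zeta$ is a
limit point of $C_\nu$, and $C_\zeta=C_\nu\cap\zeta$.

Put $\alpha=\otp C_\zeta$. The $\alpha$-th element of $C_\nu$ is $\zeta\notin A$,
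so $\alpha\notin A$. The ordinals $\otp(C_\nu\cap\xi)$, $\xi\in A\cap\zeta$, belong
to $A$ and are cofinal in $\alpha$. Finally, $\alpha<\nu\in A$.
\end{proof}

\begin{lemma}\label{catch}
Some slalom catches unboundedly many $\eta<\theta$.
\end{lemma}

\begin{proof}
Suppose not. We define slaloms $b^k$ and ordinals
$\kappa<\eta_0<\eta_1<\dots<\theta$. Let $b^0_z$ be a saturated superset of
$N_z\cup\{\nu(z)\}$. Given $b^k$, choose $\eta_k$ so large that $b^k$ catches no
$\eta\ge\eta_k$. Let $b^{k+1}_z$ be a saturated superset of
$b^k_z\cup\{\eta_k^z\}$.

The sequence $\langle\eta_k\rangle$ is constructible. Its supremum $\eta$
therefore has cofinality $\omega$ in $L$. No $b^k$ catches $\eta$. Intersecting
countably many $L$-clubs, we get an $L$-club $D$ such that
\begin{equation}\label{miss}
\eta^z\notin\bigcup_k b^k_z\qquad\text{for all }z\in Z\cap D .
\end{equation}

Put $\alpha_0=\eta$, and put $\alpha_{j+1}=\otp C_{\alpha_j}$ as long as
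$\alpha_j>\kappa$. These ordinals decrease, and they all have cofinality
$\omega$ in $L$. So the process stops at some $\alpha_m<\kappa$. Choose
$z\in Z\cap D$ which reflects $\langle\eta_k\rangle$ and is so large that
$\alpha_m\in N_z$. Let $X$ and $\pi$ witness the reflection. All the $\alpha_j$
belong to $X$.

The set $A=\bigcup_kb^k_z$ is saturated. It contains the ordinals
$\eta_k^z=\pi(\eta_k)$, whose supremum is $\pi(\eta)=\eta^z$. It also contains
$\nu(z)>\eta^z$. By \eqref{miss}, $\pi(\alpha_0)$ is a gap of $A$.

For $j<m$ we have $\pi(\alpha_j)>z>\lambda$, and
$\pi(\alpha_{j+1})=\otp C_{\pi(\alpha_j)}$ by locality. Applying Lemma~\ref{gap}
$m$ times, we see that $\pi(\alpha_m)$ is a gap of $A$. But
$\pi(\alpha_m)=\alpha_m\in N_z\subseteq A$, a contradiction.
\end{proof}

\section{Absorption}\label{s-abs}

\begin{proof}[Proof of Theorem~\ref{absorb}]
Fix a slalom $b$ as in Lemma~\ref{catch}. Let $e_{z,\beta}$ denote the
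$<_L$-least surjection of $z$ onto $L_\beta$, when there is one. For $z\in Z$,
let $\mathcal D_z$ consist of those sets
\[
e_{z,\beta}(\xi),\qquad \beta\in b_z\setminus z,\quad \xi\in N_z\cap z,
\]
which are dense subsets of $z^{<\lambda}$. Then $|\mathcal D_z|<\lambda$.

We claim that for every constructible dense $D\subseteq\kappa^{<\lambda}$ there
is $z\in Z$ with $D\cap z^{<\lambda}\in\mathcal D_z$. Take $\eta$ caught by $b$
with $D\in L_\eta$, and write $D=e_{\kappa,\eta}(\xi)$. There is $z\in Z$ which
reflects $\langle\eta,\xi\rangle$ and satisfies $\eta^z\in b_z$ and $\xi\in N_z$.
Let $X$ and $\pi$ witness the reflection.

Since $\cf z=\lambda$, every member of $z^{<\lambda}$ lies in $\gamma^{<\lambda}$
for some $\gamma<z$. The latter set belongs to $X$ and has size at most $\lambda$
in $L$, so it is contained in $X$. Hence $X\cap\kappa^{<\lambda}=z^{<\lambda}$, and
$\pi$ fixes the members of this set. By elementarity,
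\[
D\cap z^{<\lambda}=\pi(D)=e_{z,\eta^z}(\xi),
\]
and this set is dense in $z^{<\lambda}$. The claim follows.

Now define an increasing chain of conditions $p_z\in z^{<\lambda}$, by recursion
on $z\in Z$. There are fewer than $\lambda$ earlier conditions, so their union
belongs to $z^{<\lambda}$. Using the closure of $z^{<\lambda}$, extend this union
to a condition $p_z$ which extends a member of each set in $\mathcal D_z$. By the
claim, the chain generates an $L$-generic filter.

Let $f:\lambda\to\kappa$ be the generic function. Its even and odd parts $f_0,f_1$
are mutually generic collapsing functions. So $L[f_0]$ collapses $\kappa$ and is
a proper inner model.
\end{proof}

\section{Namba trees with labels}\label{s-namba}

{\bf From now on $\kappa=\omega_2^L$, and we argue in $L$} unless an extension is
mentioned.

A \emph{string} is a finite increasing sequence of ordinals below $\kappa$. Let
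$\langle d_\xi:\xi<\kappa\rangle$ be Jensen's canonical diamond sequence, and let
$o(s)$ be the position of the string $s$ in the order $<_L$ on strings. Put
\[
S_s=\{\xi<\kappa:\ran s\subseteq\xi\ \text{and}\ d_\xi=\{o(s)\}\}.
\]
These sets are stationary and pairwise disjoint, and the family is definable over
$L_\kappa$ without parameters. Let $T^*$ be the tree of all strings $s$ with
$s(n)\in S_{s\res n}$ for every $n<\lh s$. By disjointness, the last term of a
nonempty $s\in T^*$ determines $s$.

\begin{definition}
The forcing $\bN$ consists of the trees $U\subseteq T^*$ which have a
\emph{stem}, comparable with all their nodes, such that
$\{\xi:s^\frown\xi\in U\}$ is stationary for every $s\in U$ extending the stem.
It is ordered by inclusion. We write $U'\le_0U$, and call $U'$ a \emph{direct
extension} of $U$, if $U'\subseteq U$ and the stems are equal. For $s\in U$, the
tree $U_s$ consists of the nodes of $U$ comparable with $s$.
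\end{definition}

Below, ``node of $U$'' means a node extending the stem. A generic filter
determines a branch $a:\omega\to\kappa$ of $T^*$, and consists of the conditions
which have $a$ as a branch. By density, $a$ is cofinal, and every $L$-club
contains all but finitely many of its terms.

We use two constructions. \emph{Gluing}: if $U^\xi\le_0U_{s^\frown\xi}$ for
stationarily many $\xi$, then the union of these $U^\xi$ is a direct extension of
$U_s$. \emph{Fusion}: suppose that a property of conditions is preserved by
direct extensions, and that every condition has a direct extension with this
property. Then every $U$ has a direct extension $U'$ such that $U'_s$ has the
property for all nodes $s$ of $U'$. To see this, treat the nodes level by level
and intersect. The successors of a node do not change after it has been treated.

\begin{lemma}\label{pure}
If $\dot n$ is a name for a natural number, then every $U\in\bN$ has a direct
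extension deciding $\dot n$.
\end{lemma}

\begin{proof}
Call a node $s$ of $U$ good if some direct extension of $U_s$ decides $\dot n$. If
stationarily many immediate successors of $s$ are good, then stationarily many
give the same value, and $s$ is good by gluing. So if the stem is not good, we can
delete the good nodes, with everything above them, and obtain a direct extension
of $U$. Some stronger condition decides $\dot n$. Its stem is a good node which
was not deleted, a contradiction.
\end{proof}

\begin{lemma}\label{noreals}
$\bN$ adds no reals.
\end{lemma}

\begin{proof}
Let $\dot r$ be a name for an element of $2^\omega$, and take a condition with stem
of length $n_0$. By Lemma~\ref{pure} and fusion, it has a direct extension $U$
such that, for each node $s$ of length $n_0+j$, the tree $U_s$ decides
$\dot r(j)$, say as $e(s)$.

For $z\in2^\omega$ let $K^z_0$ be the set of nodes $s$ of $U$ such that
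$e(s\res(n_0+j))=z(j)$ for all $j\le\lh s-n_0$. Let $K^z_{\alpha+1}$ consist of the
nodes in $K^z_\alpha$ with stationarily many immediate successors in
$K^z_\alpha$. Take intersections at limit stages. If the stem belongs to every
$K^z_\alpha$, then the nodes reachable from it inside
$\bigcap_\alpha K^z_\alpha$ form a condition which forces $\dot r=z$.

Suppose that this happens for no $z$. If
$s\in K^z_\alpha\setminus K^z_{\alpha+1}$, call $\alpha$ the $z$-rank of $s$. The set
$\{\xi:s^\frown\xi\in K^z_\alpha\}$ is then nonstationary. Since
$2^{\aleph_0}<\kappa$, we can choose a branch $x$ of $U$ which, at each node $s$,
avoids these nonstationary sets for all $z$ simultaneously. Put
$z(j)=e(x\res(n_0+j))$. All nodes along $x$ lie in $K^z_0$, the stem has a
$z$-rank, and the $z$-ranks decrease strictly along $x$. This is impossible.
\end{proof}

\section{Reading a cofinal sequence}\label{s-read}

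\begin{lemma}\label{onestep}
Let $\dot b$ be a name for a map $\omega\to\kappa$ with unbounded range, and let
$U\in\bN$ have a stem of length $n$. There are $U'\le_0U$, a number $k$, and a
function $v$ from strings to $\kappa$, such that $U'$ forces
\[
\exists m\ge n\ \bigl(\dot a(m)\le\dot b(k)=v(\dot a\res(m+1))\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{pure}, we may assume that $U$ forces $\dot b(k)\ge\dot a(n)$ for a
fixed $k$. Call a node $s$ of $U$ good if some $U^s\le_0U_s$ decides $\dot b(k)$,
and let $v(s)$ be the value decided. For other strings put $v(s)=0$. The stem is
not good, because every direct extension allows arbitrarily large values of
$\dot a(n)$.

If $s$ is not good, then the set of $\xi$ such that $s^\frown\xi$ is good and
$v(s^\frown\xi)<\xi$ is nonstationary. Otherwise Fodor's lemma and gluing would
make $s$ good. Build $U'$ upwards from the stem. At a node which is not good,
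delete these successors. At the first good node $s$ along a path, continue with
$U^s$.

Every condition below $U'$ which decides $\dot b(k)$ has a good stem. Hence $U'$
forces that $\dot a$ has a first good initial segment $\dot a\res(m+1)$, where
$m\ge n$. By construction, the displayed relations hold for this $m$.
\end{proof}

\begin{lemma}\label{read}
Let $a$ be $\bN$-generic over $L$, and let $b\in L[a]$ be a map $\omega\to\kappa$
with unbounded range. There are an $L$-club $D$, a constructible function
$s\mapsto k_s$ from strings to $\omega$, and $n_0<\omega$, such that for every
$n\ge n_0$,
\[
\max\bigl(D\cap(b(k_{a\res n})+1)\bigr)=a(m)\qquad\text{for some }m\ge n .
\]
\end{lemma}

\begin{proof}
Let $\dot b$ be a name for $b$ which is forced to have unbounded range. Start
from any condition, and let $n_0$ be the length of its stem. By fusion it has a
direct extension $U$ such that each $U_s$ forces the conclusion of
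Lemma~\ref{onestep}, with some $k_s$ and $v_s$. Let $D$ be the club of limit
ordinals $\gamma$ such that $v_s(u)<\gamma$ for all nodes $s$ and strings $u$ with
terms below $\gamma$. Shrink $U$ so that all terms above the stem belong to $D$.

Conditions obtained in this way are dense, so we may assume that $U$ is in the
generic filter. Let $n\ge n_0$ and $s=a\res n$. For some $m\ge n$ we have
$a(m)\le b(k_s)=v_s(a\res(m+1))$. Here $a(m)\in D$. By the definition of $D$, the
value $b(k_s)$ is smaller than the next point of $D$.
\end{proof}

\section{The Namba singleton}\label{s-single}

\begin{proof}[Proof of Theorem~\ref{namba}]
Let $a$ be $\bN$-generic over $L$.

(i) By Lemma~\ref{noreals} there are no new reals, so $\omega_1$ is preserved. The
cardinal $\kappa$ is collapsed and has cofinality $\omega$. By Shelah's lemma,
$\omega_3^L$ is collapsed. Since $\bN$ has size $\omega_3$ in $L$, larger cardinals
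are preserved.

(ii) Let $N$ be an intermediate model in which $\kappa$ is not a cardinal. The
cofinality of $\kappa$ in $N$ cannot be $\omega_1$, because in $L[a]$ it is
$\omega$ and $\omega_1$ is preserved. So $N$ contains a map $b:\omega\to\kappa$ with
unbounded range. Apply Lemma~\ref{read} to $b$. From $a\res n$ and $b$, where
$n\ge n_0$, we compute a term $a(m)$ with $m\ge n$. This term determines
$a\res(m+1)$, since the sets $S_s$ are disjoint. The recursion uses only $b$ and
constructible parameters. Hence $a\in N$.

(iii) We claim that, in $L[a]$, the sequence $a$ is the only branch $b$ of $T^*$
such that every $L$-club contains all but finitely many terms of $b$. Such a
branch $b$ is cofinal, so Lemma~\ref{read} applies. For $n\ge n_0$ we have
$b(k_{a\res n})\ge a(n)$, and therefore $k_{a\res n}$ tends to infinity. For large
$n$ and $k=k_{a\res n}$ we thus have $b(k)\in D$. Then $b(k)=a(m)$ for some $m$. By
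the disjointness of the sets $S_s$, this gives $b\res k=a\res m$. As $k$ can be
arbitrarily large, $b=a$.

So $a$ is the only increasing $\omega$-sequence $b$ of ordinals in $H_{\omega_2}$
whose supremum $\delta$ has the following properties:
\begin{itemize}
\item $\delta$ is a cardinal in $L_\gamma$ for every $\gamma>\delta$, and $L_\delta$
has exactly two infinite cardinals;
\item $b$ is a branch of the tree $T^*$ as defined over $L_\delta$;
\item for every $\gamma$, every club subset of $\delta$ in $L_\gamma$ contains all
but finitely many terms of $b$.
\end{itemize}
Indeed, the first item says that $\delta=\omega_2^L$, and all $L$-clubs belong to
$H_{\omega_2}$. These conditions are $\Pi_1$ without parameters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classify}]
For $\lambda=\omega$ use \cite{Ab}, and for $\lambda=\omega_1^L$ use
Theorem~\ref{namba}. Let $\lambda\ge\omega_2^L$, and argue in an extension with no
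new bounded subsets of $\lambda$ in which $(\lambda^+)^L$ is collapsed. All
cardinals up to $\lambda$ are preserved, and $0^\#$ does not exist. By Jensen's
covering theorem \cite[Theorem 18.30]{Je}, $\cf\gamma=|\gamma|$ for every
$\gamma\ge\omega_2$ which is regular in $L$. Hence $(\lambda^+)^L$ has cofinality
$\lambda$, and in particular $\lambda$ is regular. By Theorem~\ref{absorb}, the
extension is not a minimal collapse.
\end{proof}

\section{Higher levels}

In the models of \cite{KL}, the collapsing function is definable, while all
subsets of $\omega$ definable up to a prescribed level are constructible. The
analogue for a Namba sequence would ask that all subsets of $\omega_1$ which are
$\Sigma_n$ over $H_{\omega_2}$ be constructible. Any forcing by subtrees of
$\omega_2^{<\omega}$ has size at most $\omega_3$ in $L$. The next proposition shows
that no such forcing can achieve this for $n\ge4$.

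\begin{proposition}\label{levels}
Let $L[G]$ be an extension of $L$ by a forcing of size at most $\omega_3^L$.
Suppose that $\omega_1$ is preserved, and that some cofinal $\omega$-sequence in
$\omega_2^L$ is ordinal definable in $L[G]$. Then in $L[G]$ some nonconstructible
subset of $\omega_1$ is $\Delta_4$ over $H_{\omega_2}$ without parameters.
\end{proposition}

\begin{proof}
We argue in $L[G]$. By Shelah's lemma, $\omega_2=\omega_4^L$. We may assume that the
underlying set of the forcing is contained in $\omega_3^L$, so that
$H_{\omega_2}=L_{\omega_2}[G]$. The definable sequence gives an ordinal definable
well-ordering of $\omega_1$ of type $\omega_2^L$. Hence there is a nonconstructible
ordinal definable set $A\subseteq\omega_1$.

Consider triples $(Q,q,\tau)\in L_{\omega_2}$, where $Q$ is a forcing, $q\in Q$, and
$\tau$ is a $Q$-name. Call a filter $g\subseteq Q$ \emph{full} if it is $L$-generic
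and every member of $H_{\omega_2}$ lies in $L_\gamma[g]$ for some $\gamma<\omega_2$.
This is a $\Pi_2$ property over $H_{\omega_2}$, and it implies $L[g]=L[G]$. Call the
triple \emph{good} if some full filter containing $q$ evaluates $\tau$ as a
nonconstructible subset of $\omega_1$, and all full filters containing $q$ give
$\tau$ the same value. This is a conjunction of a $\Sigma_3$ and a $\Pi_3$ property.

A good triple exists. Take the original forcing, a nice name $\tau$ for $A$, and a
condition in $G$ forcing that $\tau$ satisfies the ordinal definition of $A$. Since
$H_{\omega_2}$ satisfies collection, being the $<_L$-least good triple is a
$\Delta_4$ property. The common value of the name in this triple is the required
set.
\end{proof}

\section{Two problems}

Proposition~\ref{levels} leaves room for forcings of size $\omega_4$. For a given
$n\ge2$, is there a minimal Namba extension $L[a]$, without new reals, in which
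$\{a\}$ is $\Pi_n$ over $H_{\omega_2}$ and all $\Sigma_n$ subsets of $\omega_1$ are
constructible?

Under $\GCH$, a distributive collapse of $\lambda^+$ adds a Cohen subset of
$\lambda$, so it always has proper intermediate models. Is it consistent relative to
$\ZFC$, with $2^\lambda>\lambda^+$ and $\lambda$ uncountable, that some distributive
collapse of $\lambda^+$ has none at all?

\end{document}
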